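# Classification and Stability of Dirac-Born-Infeld Tubes on Dp-Brane Backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find all static D2-brane tubes whose axis is parallel to coincident D2-, D4- or D6-branes, allowing any closed cross section and any static Born-Infeld field. We then test them against all bosonic worldvolume perturbations. Every infinitely long tube has an exponentially growing mode, including those previously reported to be stable. For a periodic axis we give a necessary and sufficient condition for energetic stability. It is met only on the D6-brane background, by Kepler ellipses that obey an explicit flux inequality and a bound on the length. We also show that separating the D6-branes does not remove the negative mode of a long tube.

## 1 Introduction

In flat space a D2-brane carrying D0-branes and fundamental strings can form a supertube, which is supersymmetric and may have any cross section [1]. On a curved background other forces can hold a tube open, but supersymmetry need no longer protect it.

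Huang [2] studied circular tubes parallel to Dp-branes, carrying D0-branes and circular strings. He found that the energy has a minimum at finite radius only for $p=6$. In [3] he added axial strings, and reported stable tubes for $p=6$ and metastable ones for $p=2,4$. Both papers vary only the radius. Hyakutake [4] had studied a spherical D2-D0 state around D6-branes, argued that it is unstable, and suggested that further D6-branes could stabilize it. Srivastava [5] perturbed supersymmetric tubes on a ten-dimensional Kaluza-Klein monopole, which is a different background. We know of no full stability analysis of the tubes of [2,3].

In this paper we remove the restrictions on the shape, the fluxes and the perturbations. Let $H=1+q/r^{7-p}$ be the harmonic function, $E$ the axial electric field, $\mu$ the D0 chemical potential, and $u$ the velocity of the D0-branes along the axis. We prove the following.

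1. For $p=2,4$ every static tube is a circle with $E^2H>1$. For $p=6$ its cross section is either a transverse ellipse or an arbitrary loop along the D6 directions.

2. Every one of these tubes has an exponentially growing mode when it is infinitely long.

3. If the axis has period $L$, a tube is energetically stable if and only if it is an ellipse on the D6 background, traversed once, with
$$E^2\mu^2<1,\qquad \mathcal P>0,\qquad L<\frac{2\pi\sqrt{1-u^2}}{k_c}. \tag{1.1}$$
Here $k_c>0$ is the threshold wave number (3.11). With $s=(\mu^2-1)/(1-E^2)$, the polynomial is
$$\mathcal P=(1-E^2)(2-E^2)^2s^2+2(2-E^2+E^4)s-(3+E^2)+u^2(1-E^2)\,s\,[(2+E^2)s-1]. \tag{1.2}$$

4. For any arrangement of parallel D6-branes, a sufficiently long tube with transverse cross section, $\mu^2>0$ and $E^2H\neq1$ is energetically unstable.

For the tubes of [2], of radius $R$, the conditions (1.1) become
$$R<q,\qquad L<2\pi\sqrt{(1-u^2)\,R\,(R+q)}. \tag{1.3}$$
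The special role of $p=6$ found in [2] thus holds for all shapes and fluxes, but the stability claimed there holds only in the window (1.3).

Several ingredients are borrowed. The equation for the cross section turns out to be the Kepler problem of McIntosh, Cisneros and Zwanziger [6]. Kepler motion is known for particles, winding strings and branes near a Kaluza-Klein monopole [7], and the reduction of stationary strings to geodesics appears in [8]. The long-wave instability is of Rayleigh-Plateau type [9]. The index, parity and Evans-function arguments are standard in the theory of solitary waves [10]. Result 4 combines an argument of Bourguignon and Yau with a construction of Cheeger [11].

Section 2 gives the action, finds the static tubes and sets up their perturbations. Section 3 treats the stability of each type in turn. Section 4 concludes.

## 2 DBI Action and Static Tubes

### 2.1 The action

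The background is
$$ds^2=H^{-1/2}(-dt^2+dz^2+dy^2)+H^{1/2}dx^2,\qquad e^{2\phi}=H^{(3-p)/2}, \tag{2.1}$$
with $y\in\mathbb R^{p-1}$, $x\in\mathbb R^{9-p}$ and $r=|x|$. We set the D2 tension and $2\pi\alpha'$ to one.

A *static tube* is the product of the $(t,z)$ plane with a smooth closed immersed curve $(x(\sigma),y(\sigma))$ that avoids $r=0$. It carries a field
$$F=E\,dt\wedge dz+E_c(\sigma)\,dt\wedge d\sigma+B(\sigma)\,dz\wedge d\sigma , \tag{2.2}$$
where $E$ is constant by the Bianchi identity. The Born-Infeld density $D>0$ is given by
$$D^2=Z\left[(1-E^2H)\ell^2+B^2-E_c^2\right],\qquad Z=H^{(p-4)/2},\qquad \ell^2=x'^2+y'^2/H. \tag{2.3}$$
With a suitable orientation, the RR fields enter as follows.

1. For $p=2$ the potential is $H^{-1}dt\wedge dz\wedge dy$, and $\mathcal L=-D+y'/H$.
2. For $p=4$ the four-form has only transverse legs. It affects neither the tube nor its linear perturbations, and $\mathcal L=-D$.
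3. For $p=6$ the one-form $A$ obeys $\nabla\times A=\nabla H$, and $\mathcal L=-D-E\,A\cdot x'$. This coupling acts on the perturbations even when $E=0$.

The gauge field equations say that $\mu_1=ZB/D$ and $\mu_2=ZE_c/D$ are constant. Put $\mu^2=\mu_1^2-\mu_2^2$, for now of either sign. Then (2.3) gives
$$(Z-\mu^2)D^2=Z^2(1-E^2H)\ell^2, \tag{2.4}$$
$$\Big|\frac{\partial D}{\partial x'}\Big|^2+H\Big|\frac{\partial D}{\partial y'}\Big|^2=2U,\qquad 2U\equiv(Z-\mu^2)(1-E^2H). \tag{2.5}$$
By (2.4) the two factors of $U$ have the same sign and vanish together.

### 2.2 All static tubes

**Critical field.** Suppose that $E^2H=1$ at some point of the curve.

For $p=4$ this forces $\mu^2=1$, and so $E^2H\equiv1$. The $x$ equation becomes $E^2\ell^2\nabla H=0$, which is impossible.

For $p=2$ the $y$ equation is $\partial D/\partial y'=c+1/H$ with $c$ constant. At the given point we read off $\mu^2=E^2=-c$. Then (2.5) gives $(1-E^2H)x'=0$ everywhere, so $E^2H\equiv1$. The $x$ equation reduces to $(D-y'/H)^2+x'^2/H=0$. Hence $y'>0$, and the curve cannot close.

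For $p=6$ we get $E^2\mu^2=1$ and $2U=-E^2(H-\mu^2)^2$, so $H\equiv\mu^2$. The $x$ equation equates a multiple of $x'\times\nabla H$ to $(B^2-E_c^2-\ell^2)\nabla H$. These vectors are orthogonal, so both vanish. Since also $x'\cdot\nabla H=0$, we obtain
$$x=\text{const},\qquad H=\mu^2=E^{-2},\qquad B^2-E_c^2=E^2y'^2,\qquad y(\sigma)\ \text{arbitrary}. \tag{2.6}$$
We call these *longitudinal loops*.

**Noncritical field.** Otherwise define $d\tau=D\,d\sigma/[Z(1-E^2H)]$, and let a dot denote $d/d\tau$. The equations become
$$\dot y=cH+\delta_{p,2},\qquad \dot x^2+\dot y^2/H=2U,$$
$$\ddot x=\Big(\frac{dU}{dH}-\frac{\dot y^2}{2H^2}+\delta_{p,2}\frac{\dot y}{H^2}\Big)\nabla H+\delta_{p,6}\,E\,\dot x\times\nabla H . \tag{2.7}$$
For $p=4,6$ the curve can close only if $c=0$, so $y$ is constant.

For $p=2,4$ we have $\ddot x=\alpha\nabla H$, with $2\alpha=\mu^2E^2-c^2$ and $2\alpha=E^2(\mu^2-1)$ respectively. If $\alpha\le0$, then $r^2$ is convex in $\tau$ and no closed immersed curve results. If $\alpha>0$, the only possible critical point of the radial effective potential is a maximum. The periodic orbits are therefore circles centred at $r=0$. For $p=2$ closure then gives $c=-1/H$, so $y$ is again constant. In both cases $\alpha>0$ and (2.4) imply $\mu^2>Z$ and $E^2H>1$. The radius is fixed by
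$$E^2(3-H)=2\quad(p=4),\qquad (\mu^2H-1)(E^2H-1)=\tfrac52(\mu^2E^2H^2-1)(1-H^{-1})\quad(p=2). \tag{2.8}$$

For $p=6$ put $a^2=\mu^2-1$, $b^2=1-E^2$ and $2\kappa=q(b^2+E^2a^2)$. Then
$$2U=-a^2b^2+\frac{2\kappa}{r}-\frac{E^2q^2}{r^2}.$$
The last term is tuned to the monopole force in (2.7) exactly as in [6]. The vector $\mathbf J=x\times\dot x+Eq\,x/r$ is conserved. A radial orbit is not a closed immersed curve, so $J=|\mathbf J|>|E|q$. In polar coordinates about $\mathbf J$,
$$\cos\theta=\frac{Eq}{J},\qquad \dot\varphi=\frac J{r^2},\qquad \dot r^2=-a^2b^2+\frac{2\kappa}r-\frac{J^2}{r^2}. \tag{2.9}$$
A bounded orbit needs $a^2b^2>0$ and $\kappa>0$, that is, $\mu^2>1$ and $E^2<1$. All orbits are then ellipses,
$$r=\frac{J^2/\kappa}{1+\epsilon\cos\varphi},\qquad J=\frac{\kappa}{ab}\sqrt{1-\epsilon^2}>|E|q . \tag{2.10}$$
They exist whenever $E^2\mu^2\ne1$, and on them $H$ lies between $\mu^2$ and $E^{-2}$. We call an ellipse *subcritical* if $E^2\mu^2<1$, so that $E^2H<1$, and *supercritical* otherwise.

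This proves result 1. In every case $\mu^2>0$, so a boost of speed $|u|=|\mu_2/\mu_1|<1$ removes $E_c$. The tubes of [2] are the ellipses with $E=\epsilon=0$, and their circular strings are the effect of this boost.

### 2.3 Perturbations

Dualizing the gauge field to a scalar $\psi$ turns the D2-brane equations into those of a membrane in the metric $e^{-2\phi/3}ds^2+e^{4\phi/3}(d\psi+A)^2$, coupled to the three-form [12]. Here $A=0$ unless $p=6$. Our tubes become
$$\psi=\mu_1t+\mu_2z+\psi_0(\sigma),\qquad \psi_0'=\partial\mathcal L/\partial E,$$
with area density
$$\mathcal A=\sqrt{(Z-\mu^2)\ell^2+(\psi_0'+A\cdot x')^2/H}. \tag{2.11}$$
The D0 charge $Q$ is the momentum along $\psi$. The two string charges are $\mu_2$ and the shift $\Delta\psi=\oint\psi_0'\,d\sigma$. For $p=6$ the metric is
$$-dt^2+dz^2+dy^2+H\,dx^2+H^{-1}(d\psi+A)^2,\qquad A=q\cos\theta\,d\varphi . \tag{2.12}$$

In the rest frame the membrane is invariant under $K=\partial_t+\mu\partial_\psi$, where we take $\mu>0$. A normal displacement $\Phi\propto e^{ikz}$ obeys a wave equation [13] of the form
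$$\mathcal M\Phi_{tt}+\mathcal G\Phi_t+(\mathcal K+k^2\mathcal N)\Phi=0 , \tag{2.13}$$
where the subscript $t$ means the derivative along $K$. The coefficients are real. The functions $\mathcal M$ and $\mathcal N$ are positive, $\mathcal G$ is an antisymmetric first-order operator in $\sigma$, and $\mathcal K$ is the second variation of the static action. The $\Phi'^2$ term of $\mathcal K$ has the sign of $-K^2$, which is the sign of $1-E^2H$.

A *growing mode* is a solution proportional to $e^{\lambda t+ikz}$ with $k$ real and $\operatorname{Re}\lambda>0$. On an infinite tube, compactly supported data that overlap such a mode grow exponentially inside a light cone. The growth is then seen in every boosted frame, so for result 2 we may set $u=0$.

Now let $z$ have period $L$, with $u$ arbitrary. The second variation of the energy, at fixed charges and axial momentum, is the conserved quantity associated with $K$:
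$$\mathcal E=\frac12\int dz\,\Big[\langle\Phi_t,\mathcal M_u\Phi_t\rangle+\langle\Phi,\mathcal K\Phi\rangle+(1-u^2)\langle\Phi_z,\mathcal N\Phi_z\rangle\Big]. \tag{2.14}$$
The brackets include the integral over $\sigma$. The function $\mathcal M_u=\mathcal M-u^2\mathcal N$ is positive because the time slices are spacelike.

Periodic perturbations preserve the string charges. Let $\Phi_0$ be the normal part of $\partial_\psi$. The remaining constraint is
$$\delta Q\propto\int dz\,\langle\Phi_0,\mathcal M_u\Phi_t+\mathcal G\Phi\rangle=0 .$$
Fixing the momentum adds nothing, since the normal part of $\partial_z$ is $-\mu_2\Phi_0$.

We call a tube *stable* if $\mathcal E\ge0$ whenever $\delta Q=0$, with equality only for static displacements along the family of tubes with the same $\mu_1,\mu_2,E$. This extends the energy criterion of [2] to all modes. A stable tube has no growing mode, because such a mode would have $\delta Q=\mathcal E=0$ and hence $\Phi_t=0$.

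The constraint involves only the $z$-independent modes. For these, minimizing over $\Phi_t$ replaces $\mathcal K$ by $\mathcal K_Q$, where
$$\langle\Phi,\mathcal K_Q\Phi\rangle=\langle\Phi,\mathcal K\Phi\rangle+\frac{\langle\mathcal G\Phi_0,\Phi\rangle^2}{\langle\Phi_0,\mathcal M_u\Phi_0\rangle}. \tag{2.15}$$
A vector $\Phi$ lies in $\ker\mathcal K_Q$ exactly when $\Phi$ plus a multiple of $t\Phi_0$ solves the linear equation with $\delta Q=0$. The kernel thus consists of the linearized static tubes with unchanged charges, with $\mu_1$ allowed to vary.

The added term in (2.15) is bounded. When $E^2H>1$, rapid oscillations in $\sigma$ therefore make $\mathcal K_Q$ negative. Hence *no tube with $E^2H>1$ is stable, for any $L$ or $u$.*

## 3 Stability of the Tubular Configurations

### 3.1 Circles on the D2 and D4 backgrounds

These tubes have $E^2H>1$, so they are not stable. We now find a growing mode with $k=0$. For $z$-independent motion the membrane reduces to a string.

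**The case $p=4$.** The tube is $\psi=\mu t+n\varphi$ with $\mu>1$ and $n\neq0$. Boosts along $\psi$ are isometries, so we may use
$$\tilde t=\frac{\mu t-\psi}{\sqrt{\mu^2-1}},\qquad \tilde\psi=\frac{t-\mu\psi}{\sqrt{\mu^2-1}}$$
as worldsheet coordinates. The tube is then a straight string in a circular orbit $\varphi=\Omega\tilde t$, with Lagrangian $-H^{-1/2}\sqrt{-\det(\eta+H\,\partial x\cdot\partial x)}$. Equilibrium requires $(1/H)'=2R\Omega^2$, so that
$$\Delta\equiv1-HR^2\Omega^2=\frac{3-H}{2H}\in(0,1).$$
Put $\delta r=f_1$ and $R\,\delta\varphi=\sqrt\Delta f_2$. The quadratic Lagrangian is proportional to
$$\tfrac12\sum_i\left(f_{i,\tilde t}^2-\Delta f_{i,\tilde\psi}^2\right)+\tfrac12\Omega^2(1+4\Delta)f_1^2+2\Omega\sqrt\Delta\,f_1f_{2,\tilde t}.$$
Take $f_i\propto\exp i\Omega(\hat k\tilde\psi/\sqrt\Delta-\hat\omega\tilde t)$ and set $X=\hat k^2-\hat\omega^2$. Then $X(X-1)=4\Delta\hat k^2$. One circuit of the tube shifts $(\tilde t,\tilde\psi)$ by $(1,\mu)\,2\pi/\Omega$. The mode is therefore single valued if $\hat\mu\hat k-\hat\omega=1$, where $\hat\mu=\mu/\sqrt\Delta$.

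**The case $p=2$.** Use conformal coordinates $\sigma^\pm=\sigma^0\pm\sigma$, and put $y_\pm=t\pm y$. The Lagrangian is
$$-H^{-1}\partial_+y_-\,\partial_-y_++\partial_+x\cdot\partial_-x+\partial_+\psi\,\partial_-\psi .$$
Keep $\psi$ linear. The field equations and Virasoro constraints hold if, for a constant $C$,
$$\partial_+\partial_-x=\tfrac12C^2\nabla H,\qquad \partial_\pm y_\mp=CH,\qquad C\,\partial_\pm y_\pm=(\partial_\pm x)^2+(\partial_\pm\psi)^2 .$$
The first equation is the integrability condition for the others. An exponential perturbation of $x$ therefore extends to one of $y_\pm$ with the same exponent.

The tube has $t\propto\sigma^0$ and $\varphi=\sigma+\hat\mu\sigma^0$, with $\Omega^2\equiv\hat\mu^2-1=10C^2q/R^7$. Use $\tilde t=\varphi/\Omega$ and $\tilde\psi=(\hat\mu\sigma+\sigma^0)/\Omega$, and write $\delta x=(f_1+if_2)e^{i\varphi}$ in the plane of the circle. With $\Box=\partial_{\tilde t}^2-\partial_{\tilde\psi}^2$,
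$$\Box f_1-2\Omega f_{2,\tilde t}-7\Omega^2f_1=0,\qquad \Box f_2+2\Omega f_{1,\tilde t}=0 .$$
The same ansatz, now with $\Delta=1$, gives $X(X-3)=4\hat k^2$ and $\hat\mu\hat k-\hat\omega=1$.

**The quartic.** In both cases we have reached
$$X(X-\nu)=4\Delta\hat k^2,\qquad X=\hat k^2-(\hat\mu\hat k-1)^2, \tag{3.1}$$
with $\nu=5-p>0$, $0<\Delta\le1$ and $\hat\mu\sqrt\Delta>1$. A real root must satisfy
$$X=X_\pm\equiv\tfrac12\Big(\nu\pm\sqrt{\nu^2+16\Delta\hat k^2}\Big).$$
The upper sign is impossible. Indeed $X_+>2\sqrt\Delta|\hat k|$, whereas
$$X-2\sqrt\Delta\,|\hat k|\le\frac{(\hat\mu-\sqrt\Delta)^2}{\hat\mu^2-1}-1<0 .$$

The lower sign gives $|\hat\mu\hat k-1|=\varpi$, where $\varpi=(\hat k^2-X_-)^{1/2}<|\hat k|+1$. This excludes $\hat k\le0$. For $\hat k>0$ the function $\varpi$ increases and $\varpi/\hat k$ decreases. Each of the equations $1-\hat\mu\hat k=\varpi$ and $\hat\mu-1/\hat k=\varpi/\hat k$ thus has at most one root, and that root is simple.

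The quartic (3.1) therefore has a pair of nonreal roots. At fixed $\varphi$ the coordinate $\tilde t$ is fixed and $\tilde\psi$ is linear in $t$, so one of the two modes grows. We conclude that every tube on the D2 or D4 background has a growing mode. For $u=0$ this mode is present for every $L$.

### 3.2 Longitudinal loops on the D6 background

For (2.6), let $\sigma^+$ be arc length along $y$ and put $\sigma^-=\psi/\sqrt H$. With a suitable orientation, $t=\sigma^++\sigma^-$ and the induced metric is $-2d\sigma^+d\sigma^-+dz^2$.

Let $T=dy/d\sigma^+$, and let $S$ and $N$ be the unit vectors along $\psi$ and $r$. The $(r,\psi)$ surface is totally geodesic in (2.12), so we may restrict the perturbation to it and the flat directions. On the tube $\nabla_SS=fN$ and $\nabla_SN=-fS$, with a constant $f\ne0$.

A normal vector has the form
$$\Phi=Y+(T\cdot Y)(\partial_t+S)+\beta N,\qquad Y\in\mathbb R^5,$$
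and its norm squared is $Y^2+\beta^2$. In the components $(Y,\beta)$ its normal derivatives are
$$\nabla_+\Phi=(\partial_+Y,\ \partial_+\beta),\qquad\nabla_-\Phi=(\partial_-Y-f\beta T,\ \partial_-\beta+fT\cdot Y).$$
The extrinsic curvatures along $\sigma^+$ and $\sigma^-$ are $T'$ and $fN$. The ambient curvature drops out because $\partial_+$ lies in the flat factor. The quadratic Lagrangian [13] is then $\nabla_+\Phi\cdot\nabla_-\Phi+f\beta\,T'\cdot Y-\frac12k^2\Phi^2$. After integration by parts it reads
$$\partial_+Y\cdot\partial_-Y+\partial_+\beta\,\partial_-\beta-2f\beta\,T\cdot\partial_+Y-\tfrac12k^2(Y^2+\beta^2). \tag{3.2}$$

Let $\partial$ be the derivative in $\sigma^+$ at fixed $t$. The static energy contains $2f\beta\,T\cdot\partial Y$ and no term quadratic in $\partial$. It is unbounded below on $Y=T\sin j\sigma^+$, $\beta=\mp\cos j\sigma^+$ as $j\to\infty$. These tubes are therefore never stable.

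For a mode $e^{\lambda t}$ we have $\partial_-=\lambda$ and $\partial_+=\lambda+\partial$. Put $k^2=2\zeta\lambda^2$ and eliminate $Y$. Using $T^2=1$ we find
$$(\lambda^2+f^2)\,\partial\beta+\lambda\Big\{\big[\lambda^2(1+\zeta)+f^2(1-\zeta)\big]\beta+f^2\zeta^2\,T\cdot\mathcal R(\beta T)\Big\}=0, \tag{3.3}$$
where $\mathcal R=\lambda[\partial+\lambda(1+\zeta)]^{-1}$. On periodic functions $\mathcal R$ is analytic at $\lambda=0$, where it equals the average divided by $1+\zeta$.

Normalize $\beta$ to have average one. The part of (3.3) with zero average determines $\beta=1+O(\lambda)$. The average of $T$ vanishes because the loop is closed, so the average of (3.3) gives
$$f^2(1-\zeta)+O(\lambda)=0 .$$
By the implicit function theorem there is a real solution $\zeta=1+O(\lambda)$. We conclude that every longitudinal loop has growing modes, with $\lambda\simeq k/\sqrt2$ at small $k$ whatever its shape.

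### 3.3 Circles on the D6 background

For the ellipses (2.10) the five fields $\delta y$ are free and decouple. In the subcritical case they have nonnegative energy, with only the translations as zero modes, so we omit them.

Take first $\epsilon=0$. Write $\psi=\mu t+n\varphi+\chi$, $\rho=r\sin\theta$ and $P=n+q\cos\theta$. Let $\mathbf X$ be the position in the flat meridian half-plane, and let $h$ be the unperturbed induced metric. To second order in the perturbation, (2.12) gives
$$-\mathcal L=\sqrt{\rho^2\big[H-(\mu+\chi_t)^2+\chi_z^2\big]+(P+\chi_\varphi)^2/H}+\tfrac12\mathcal AH\,h^{ab}\partial_a\mathbf X\cdot\partial_b\mathbf X . \tag{3.4}$$
The circle is a critical point of
$$\mathcal A^2=(qr-a^2r^2)\sin^2\theta+\frac{r\,(n+q\cos\theta)^2}{r+q}, \tag{3.5}$$
and
$$\partial_r^2\mathcal A^2=-2a^2\sin^2\theta-\frac{2qP^2}{(r+q)^3}<0,\qquad \partial^2_{\cos\theta}\mathcal A^2=2\Big[\frac{q^2}H-r^2(H-\mu^2)\Big]. \tag{3.6}$$

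On modes $e^{im\varphi}$ the operator $\mathcal K$ is a Hermitian $3\times3$ matrix $\mathcal K(m)$, and
$$\mathcal K(0)=\operatorname{Hess}\mathcal A\oplus0 . \tag{3.7}$$
By (3.6) this matrix always has a negative eigenvalue. In the supercritical case $H<\mu^2$, and so $\det\operatorname{Hess}\mathcal A<0$.

We also know all six solutions of the ordinary differential equation $\mathcal K\Phi=0$. Two come from tilting $\mathbf J$ and two from turning on $\epsilon$, and these four have $m=\pm1$. The shift of $\psi$ is constant. Varying $E$ among circles gives a solution at most linear in $\varphi$. Hence $\mathcal K(m)$ is nonsingular for all real $m\neq0,\pm1$.

For a subcritical circle $\mathcal K(m)$ is positive at large $|m|$. By continuity in $m$ we conclude that
$$\mathcal K(m)\ge0\ \text{ for }|m|\ge1,\qquad \mathcal K(m)\ \text{has a negative eigenvalue for }|m|<1 . \tag{3.8}$$

### 3.4 Ellipses of infinite length

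We carry these facts from the circle to any ellipse by varying $\epsilon$ at fixed $\mu$ and $E$. Consider
$$W=\oint(\mathcal A-E\psi_0')\,d\sigma=\oint(\dot x^2d\tau+EA\cdot dx).$$
The first integral is stationary on solutions. It follows that $-\partial W/\partial\mu_1$ is the D0 charge per unit length and that $-\partial W/\partial E=\Delta\psi$.

By (2.9) the radial part of the second integral is the Kepler action $2\pi(\kappa/ab-J)$. The angular and monopole parts add up to $2\pi J$. Thus
$$W=\pm\pi q\Big(\frac ba+E^2\frac ab\Big), \tag{3.9}$$
with the upper sign for subcritical tubes. In particular, the charges do not depend on $\epsilon$.

At fixed $\mu$ the static solutions have six parameters: $E$, the direction of $\mathbf J$, the two components of the eccentricity, and the shift of $\psi$. All of these solutions close in $x$. A variation among them is therefore periodic exactly when it preserves $\Delta\psi$. Together with the description of $\ker\mathcal K_Q$ in section 2.3, this gives
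$$\dim\ker\mathcal K=5+\dim\ker W_{EE},\qquad\dim\ker\mathcal K_Q=5+\dim\ker\operatorname{Hess}_{(\mu_1,E)}W . \tag{3.10}$$
Both numbers are independent of $\epsilon$. The operators are self-adjoint and elliptic on a circle, so their eigenvalues are discrete and continuous in $\epsilon$. Hence *no nonzero eigenvalue reaches zero as $\epsilon$ varies.* The same holds on multiple covers.

A growing mode lifts to every cover, so for the rest of this subsection the ellipse is traversed once.

**Subcritical ellipses.** By (3.8) and (3.10), $\mathcal K$ has a negative eigenvalue. We may therefore define
$$k_c^2=-\inf_\Phi\frac{\langle\Phi,\mathcal K\Phi\rangle}{\langle\Phi,\mathcal N\Phi\rangle}>0 . \tag{3.11}$$
For a circle, $k_c^2$ is the largest eigenvalue of the $2\times2$ matrix $-\operatorname{Hess}\mathcal A/(\mathcal AH)$.

The isometry $(t,\varphi,\psi)\to(-t,-\varphi,-\psi)$ preserves the tube if we choose $\psi_0(0)=0$. It splits $\Phi$ into an even part $\Phi_e$ and an odd part $\Phi_o$. The operators $\mathcal K,\mathcal M,\mathcal N$ preserve the two parts, while $\mathcal G$ exchanges them. On the circle the negative modes are constant displacements of $\mathbf X$, which are even. No eigenvalue crosses zero, so $\mathcal K\ge0$ on the odd part for every $\epsilon$.

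Fix $0<k<k_c$ and $\lambda\ge0$. Let $\mathcal O_e$ and $\mathcal O_o$ be the two parts of $\mathcal K+k^2\mathcal N+\lambda^2\mathcal M$. Then $\mathcal O_o>0$, and (2.13) is equivalent to
$$\Phi_o=-\lambda\,\mathcal O_o^{-1}\mathcal G\Phi_e,\qquad\big(\mathcal O_e+\lambda^2\mathcal G^T\mathcal O_o^{-1}\mathcal G\big)\Phi_e=0 . \tag{3.12}$$
The second term in the last operator is bounded and nonnegative. The operator is thus self-adjoint with discrete spectrum, and it is continuous in $\lambda$. Its lowest eigenvalue is negative at $\lambda=0$ and positive at large $\lambda$, so it vanishes at some $\lambda>0$. There is a growing mode for every $0<k<k_c$.

**Supercritical ellipses.** For real $\lambda$, equation (2.13) is a regular real system of order six in $\varphi$. Let $\mathsf T$ be its monodromy matrix and put $d(\lambda,k)=\det(1-\mathsf T)$. The zeros of $d$ are the modes.

Consider the compact path from the given ellipse to the circle. By (3.10), for sufficiently small $k>0$ we have $d(0,k)\neq0$ along the whole path. The energy estimate for wave equations bounds the growth rates uniformly along the path. So $d(\lambda_0,k)\ne0$ along it as well, for large $\lambda_0$. The sign of $d(0,k)\,d(\lambda_0,k)$ may therefore be computed on the circle.

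On the circle $\mathsf T=e^{2\pi\mathsf A}$ with $\mathsf A$ constant and real. Conjugate pairs of eigenvalues of $\mathsf A$ contribute positive factors to $d$, so a nonzero $d$ has the sign of $\det\mathsf A$. Up to a nonzero factor independent of $\lambda$ and $k$, this is the determinant of (2.13) at $m=0$. At $\lambda=0$ and small $k$ that determinant is
$$\frac{k^2\rho^2}{\mathcal A}\,\det\big(\operatorname{Hess}\mathcal A+k^2\mathcal AH\big)<0 .$$
At large $\lambda$ it is positive, because $\mathcal M>0$. Hence $d$ vanishes at some $0<\lambda<\lambda_0$, for every ellipse on the path.

Together with sections 3.1 and 3.2, this shows that every infinite static tube has a growing mode, which is result 2.

### 3.5 Ellipses of finite length

By sections 2.3 and 3.2, only subcritical ellipses can be stable. A multiply covered circle admits modes with $0<|m|<1$. They include negative modes by (3.8), and the constraint does not affect them. By (3.10) these negative modes persist for $\epsilon\neq0$. A stable ellipse is therefore traversed once.

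By (2.14) and (3.11), the $z$-dependent modes have positive energy exactly when $(1-u^2)(2\pi/L)^2>k_c^2$. This is the last condition in (1.1).

It remains to examine $\mathcal K_Q$. Put $w=W/\pi q$ and $s=a^2/b^2$. The subcritical range is $E^2s<1$. From (3.9),
$$w_\mu=-\frac{\mu b\,(1-E^2s)}{a^3},\qquad w_{\mu\mu}=\frac{b\,[3+(2-3E^2)s]}{a^5},$$
$$w_{\mu E}=\frac{\mu E\,[1+(2-E^2)s]}{a^3b},\qquad w_{EE}=\frac{(2+E^2)s-1}{ab^3}.$$
Using $\mu^2=\mu_1^2-\mu_2^2=1+(1-E^2)s$, we obtain the factorization
$$(1-u^2)\det\operatorname{Hess}_{(\mu_1,E)}w=\Big(w_{\mu\mu}-\frac{u^2w_\mu}\mu\Big)w_{EE}-w_{\mu E}^2=\frac{(1-E^2s)\,\mathcal P}{a^6b^2}, \tag{3.13}$$
with $\mathcal P$ as in (1.2). By (3.10), $\mathcal K_Q$ has an extra zero mode exactly when $\mathcal P=0$.

As a quadratic in $s$, $\mathcal P$ has a positive leading coefficient and a negative constant term. It thus has exactly one positive root. This root is subcritical, since for $E\ne0$ we have $\mathcal P\ge4(1-E^2)/E^4>0$ at $s=E^{-2}$.

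For fixed $u$, the subcritical domain therefore splits into two connected regions, $\mathcal P>0$ and $\mathcal P<0$. Each of them meets the line $E=0$. The number of negative eigenvalues of $\mathcal K_Q$ is constant on each region and independent of $\epsilon$. It is enough to compute it at $E=\epsilon=0$.

There $n=0$, $\theta=\pi/2$, $R=q/2s$, and
$$\mathcal P=(2s-1)(2s+3+u^2s).$$
The modes with $m\ne0$ are nonnegative by (3.8). For $m=0$ we restore $\mu_2$ in (3.4) and perform the Legendre transform in $\mu_1$. Apart from the shift of $\psi$, $\mathcal K_Q$ is then the Hessian of the energy $\mathcal H$ at fixed $B$, where
$$\mathcal H^2=(\rho^2+B^2)\Big(H+\mu_2^2+\frac{q^2\cos^2\theta}{H\rho^2}\Big). \tag{3.14}$$
At $\theta=\pi/2$ this is the energy used in [2], where $\mu_2$ is called $\Pi$. The last term comes from the RR coupling.

The function (3.14) is even in $\cos\theta$, so its Hessian at the tube is diagonal. The radial entry is positive, because $(r^2+B^2)(1+\mu_2^2+q/r)$ is strictly convex. By parity the polar entry is unchanged by the Legendre transform. From (3.6) it has the sign of
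$$\partial^2_{\cos\theta}\mathcal A^2=\frac{qR\,(q-R)}{R+q}. \tag{3.15}$$
Since $R<q$ is the same as $\mathcal P>0$, we find that $\mathcal K_Q$ has no negative mode for $\mathcal P>0$ and exactly one for $\mathcal P<0$. This proves result 3.

For the tubes of [2] we have $\mathcal A^2=a^2R^2$. By (3.6), the radial eigenvalue of $-\operatorname{Hess}\mathcal A/(\mathcal AH)$ is $1/(HR^2)$ and the polar one is smaller. Thus $k_c^{-2}=R(R+q)$, which gives (1.3). In terms of the charges, $R<q$ reads $B^2<q^2(3+2\Pi^2)$.

The two bounds have different origins. For $R>q$ the RR force is too weak to hold the ring, and it slides off the D6-branes along its symmetry axis. For large $L$ the D0 charge clumps along the tube. In the rest frame, (3.4) gives the dispersion relation of the clumping mode:
$$\Lambda\,(HR^2\Lambda-1)+\frac{4\mu^2\lambda^2}{a^2}=0,\qquad\Lambda=k^2+\frac{H\lambda^2}{a^2}. \tag{3.16}$$
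At long wavelength $\lambda^2\simeq qk^2/(2q+6R)$. Neither mode is visible when only a uniform radius is varied.

### 3.6 Tubes among separated D6-branes

Let $H$ now be any positive harmonic function, with $\nabla\times A=\nabla H$. Equations (2.4), (2.7) and (2.11) still hold. Consider a tube with constant $y$, $\mu^2>0$ and $E^2H\ne1$. By section 2.3 we may assume $E^2H<1$, so that $V=H-\mu^2>0$ near the curve.

By (2.11), $\mathcal K$ is the second variation of the length of a geodesic in the metric
$$\hat g=V\,dx^2+H^{-1}(d\psi+A)^2 .$$
Compare this with the Gibbons-Hawking metric [14]
$$g_V=V\,dx^2+V^{-1}(d\psi+A)^2 .$$
The latter is Ricci flat and has three parallel complex structures $I_1,I_2,I_3$, all preserved by $\xi=\partial_\psi$. Because $H=V+\mu^2$, the metric $\hat g$ is the Riemannian quotient of $g_V+dv^2/\mu^2$ by the Killing field $\eta=\xi+\partial_v$.

Lift the geodesic horizontally to a curve $(\gamma,v)$. Then $\gamma$ is a geodesic of $g_V$ that closes up to a shift of $\psi$, and its tangent $T$ is nonzero. The three fields $I_jT$ are parallel and are periodic up to the same shift. Moving $\gamma$ along one of them, with $v$ unchanged, gives a variation of the tube at fixed $\Delta\psi$.

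The squared speed of the projected curve is
$$|\gamma'|^2+\frac{v'^2}{\mu^2}-\frac{\big(g_V(\gamma',\xi)+v'/\mu^2\big)^2}{|\eta|^2}.$$
The expression in parentheses vanishes on the original curve, and its first variation is $-g_V(\nabla_T\xi,I_jT)$. The three second variations of half the integrated squared speed therefore add up to
$$-\int\operatorname{Ric}(T,T)-\int\sum_j\frac{g_V(\nabla_T\xi,I_jT)^2}{|\eta|^2}=-\int\frac{|T|^2\,|\nabla_T\xi|^2}{|\eta|^2}. \tag{3.17}$$

Suppose that this vanished. Since $\nabla\xi$ commutes with the $I_j$, we would have $\nabla\xi=0$ along the curve, and hence $\nabla H=0$ there. Equation (2.7) would then give $\ddot x=0$, which is impossible for a closed curve.

So at least one of the three second variations is negative. By the Cauchy-Schwarz inequality the second variation of the length is negative too, and $\mathcal K$ has a negative direction $\Phi$. The perturbation $\Phi\cos(2\pi z/L)$ has $\delta Q=0$, and it makes (2.14) negative for large $L$. This proves result 4.

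## 4 Conclusion

We have classified the static D2-brane tubes parallel to coincident Dp-branes and determined which of them are stable. None survives at infinite length. With a periodic axis, the stable ones are exactly the Kepler ellipses on the D6-brane background that satisfy (1.1). They include noncircular tubes and tubes with an axial electric field, and the condition on the fluxes does not depend on the eccentricity. The remedy suggested in [4] for spheres, adding further D6-branes, cannot make a long tube of the kind treated in section 3.6 an energy minimum.

These results concern the classical probe action at second order in the perturbations. Every tube that violates (1.1) fails the energy test, but we have not found a growing mode in every such case at finite $L$. For separated D6-branes we have likewise shown a negative energy direction and not a growing mode. Whether gyroscopic forces can hold some of these tubes, how the unstable tubes end, and how long the stable ones live against tunnelling are left open.

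## References

1. D. Mateos and P. K. Townsend, "Supertubes," Phys. Rev. Lett. 87 (2001) 011602 [hep-th/0103030]; D. Mateos, S. Ng and P. K. Townsend, "Tachyons, supertubes and brane/anti-brane systems," JHEP 0203 (2002) 016 [hep-th/0112054].
2. W.-H. Huang, "Tubular Solutions of Dirac-Born-Infeld Action on Dp-Brane Background," Phys. Lett. B608 (2005) 244 [hep-th/0408213].
3. W.-H. Huang, "Tubular Solutions in NS5-brane, Dp-brane and Macroscopic Strings Backgrounds" [hep-th/0502023].
4. Y. Hyakutake, "Gravitational Dielectric Effect and Myers Effect" [hep-th/0401026].
5. Y. K. Srivastava, "Perturbations of supertube in KK monopole background" [hep-th/0611320].
6. D. Zwanziger, Phys. Rev. 176 (1968) 1480; H. V. McIntosh and A. Cisneros, J. Math. Phys. 11 (1970) 896.
7. G. W. Gibbons and N. S. Manton, Nucl. Phys. B274 (1986) 183; G. W. Gibbons and P. J. Ruback, Phys. Lett. B215 (1988) 653; C. P. Burgess, P. Martineau, F. Quevedo and R. Rabadan, "Branonium," JHEP 0306 (2003) 037 [hep-th/0303170].
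8. V. P. Frolov, V. D. Skarzhinsky, A. I. Zelnikov and O. Heinrich, Phys. Lett. B224 (1989) 255.
9. V. Cardoso and O. J. C. Dias, "Rayleigh-Plateau and Gregory-Laflamme instabilities of black strings," Phys. Rev. Lett. 96 (2006) 181601 [hep-th/0602017], and references therein.
10. M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. 74 (1987) 160; R. L. Pego and M. I. Weinstein, Phil. Trans. R. Soc. Lond. A340 (1992) 47; Z. Lin and C. Zeng, Comm. Pure Appl. Math. 75 (2022) 2511.
11. J.-P. Bourguignon and S.-T. Yau, C. R. Acad. Sci. Paris A277 (1973) 1175; J. Cheeger, J. Diff. Geom. 8 (1973) 623. See also P. Gao and M. R. Douglas, "Geodesics on Calabi-Yau manifolds and winding states in nonlinear sigma models" [arXiv:1301.1687].
12. P. K. Townsend, "D-branes from M-branes," Phys. Lett. B373 (1996) 68 [hep-th/9512062]; E. Bergshoeff and P. K. Townsend, "Super D-branes," Nucl. Phys. B490 (1997) 145 [hep-th/9611173].
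13. J. Guven, Phys. Rev. D48 (1993) 5562; A. L. Larsen and V. P. Frolov, Nucl. Phys. B414 (1994) 129.
14. G. W. Gibbons and S. W. Hawking, "Gravitational multi-instantons," Phys. Lett. B78 (1978) 430.
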